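\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\fr}{\operatorname{fr}}

\begin{document}
\title{The cost of regulation in a self--organized market}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
In the market model of Cuniberti, Valleriani and Vega, companies follow the Bak--Sneppen dynamics, and a company whose fitness jumps above a boundary $\eta$ must draw again. Simulations suggested that this lowers the critical and the average fitness. For uniform random updating we prove that, in every dimension $d$ and for every $\eta\in(0,1)$, the critical fitness drops by an amount of exact order $\eta^3(1-\eta)$, and we find its slope at $\eta=1$. The stationary average fitness drops by the same order if $d\ge2$ or if $\eta$ does not exceed the unregulated threshold. In the remaining case we prove the drop for exponentially long times. The form of the control matters: another rule, which does nothing but lower fitnesses, raises both quantities.
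\end{abstract}

\vspace{1cm}

Many slowly driven systems settle by themselves at the edge of an instability, a behavior known as self--organized criticality \cite{BTW}. The evolution model of Bak and Sneppen (BS) \cite{BS} is one of the simplest examples. Repeated replacement of the least fit species and its neighbors produces a sharp fitness threshold, which appears nowhere in the rules, and activity proceeds in avalanches of all sizes \cite{PMB}.

If species are read as companies, one may ask how this threshold responds to an outside authority. Cuniberti, Valleriani and Vega \cite{CVV} added a penalty for fast growth and observed, in simulations on a one--dimensional lattice, that the threshold and the average fitness fall. They found the response to be weaker near one end of the parameter range than near the other, and suggested that the details of the control play no role. Yamano \cite{Yamano} observed the same trend up to seven dimensions, for a version of the rule that ignores the old fitness.

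Rigorous work has concentrated on the unregulated model. Meester and Znamenski \cite{MZ} related its stationary state to avalanches, and H\'enard \cite{Henard} recently completed their program in all dimensions. We know of no proof for the regulated market. The BS dynamics is not monotone, since a company with a low fitness can erase a neighbor that was about to spread the avalanche. Moreover, the rule of \cite{CVV} depends on the old fitness, so successive avalanches need not be independent. Here we prove the effect and determine its size.

The market is the torus $\T=(\mathbb Z/N\mathbb Z)^d$, with $V=N^d$ sites. Let $B(x)$ consist of $x$ and its neighbors, and put $B=B(0)$ and $k=|B|=2d+1$. We write $|x|$ for the graph distance from $0$. Fitnesses start independent and uniform on $(0,1)$. We take the updating function of \cite{CVV} to be uniformly random, so that step $n$ reads:
\begin{enumerate}
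\item Locate the site $X_n$ of least fitness.
\item Draw an independent uniform fitness for each site of $B(X_n)$.
\item At each site that has just passed from below $\eta$ to above $\eta$, draw once more and keep the result.
\end{enumerate}
Both $\eta=0$ and $\eta=1$ give the BS model. With probability bounded below, $V$ steps lift all fitnesses above a fixed constant, and a prescribed walk of the minimum then refreshes every site. Thus Doeblin's condition holds, and there is a unique stationary law. Let $m_N$ be the mean and $F_N$ the distribution function of one stationary fitness. The critical fitness is bracketed by
\[
f_-=\sup\{b:\lim_N F_N(b)=0\},\qquad
f_+=\inf\{b:\liminf_N F_N(b)>0\}.
\]
Without regulation, the stationary fitness becomes uniform on $(f_c,1)$ as $N\to\infty$, for some $f_c=f_c(d)\in(0,1)$ \cite{Henard}. In that case $f_\pm=f_c$ and $m_N\to m_c=(1+f_c)/2$.

\begin{theorem}\label{main}
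There are $c,C>0$, depending only on $d$, such that the following holds for every $\eta\in(0,1)$, with $g=\eta^3(1-\eta)$.
\begin{enumerate}
\item[(a)] $f_c-Cg\le f_-\le f_+\le f_c-cg$.
\item[(b)] $\liminf_N m_N\ge m_c-Cg$. If $d\ge2$, or if $d=1$ and $\eta\le f_c$, then also $\limsup_N m_N\le m_c-cg$.
\item[(c)] In every dimension there is $\gamma=\gamma(d,\eta)>0$ such that the expected fitness is at most $m_c-cg+o(1)$, uniformly over all times $n\le e^{\gamma V}$.
\item[(d)] As $\eta\to1$, $f_\pm=f_c/(2-\eta)+O((1-\eta)^2)$.
\end{enumerate}
\end{theorem}

The threshold therefore leaves $\eta=0$ cubically and reaches $\eta=1$ with slope $f_c$, in line with the asymmetry reported in \cite{CVV}. The sign of the effect, however, does depend on the control.

\begin{theorem}\label{paradox}
Fix $b_0\in(0,1)$ and replace step 3 by the following penalty: if the new fitness of $X_n$ is below $b_0$, set it to $0$. Then, in every dimension, $f_->f_c$ and $\liminf_N m_N>m_c$.
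\end{theorem}

We begin the proofs by describing what the sequence of minima reveals. Call $t$ the \emph{level} of the fitness $f(t)=1-e^{-t}$. Let $\ell$ and $t_c$ be the levels of $\eta$ and $f_c$, and let $M_n$ be the level of the minimum at step $n$. Following \cite{MZ}, the \emph{locking level} $Y_x$ is the largest $M_j$ among the steps after the last update of $x$. It is $0$ if there are no such steps.

A site that is below $\eta$ with probability $p$ receives a new fitness with law $\nu_p$, whose density is $1+p(1-\eta)$ on $(0,\eta)$ and $1-p\eta$ on $(\eta,1)$. Given the history $(X_j,M_j)_{j\le n}$, the fitnesses are independent, and site $x$ has a law $\nu_{p_x}$ conditioned to exceed $f(Y_x)$. This follows by induction: observing a minimum only conditions the other sites to exceed it, and the update acts on each site separately. In particular $p_{X_n}=1$ just after a step with $M_n<\ell$. The hazard rate of $\nu_p$ in the level variable is
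\begin{equation}\label{hazard}
\lambda_p(t)=1+\frac{p(1-\eta)}{1-[1+p(1-\eta)]f(t)}\,\one\{t<\ell\}.
\end{equation}
It increases with $p$ and lies between $1$ and $K=1+1/(1-\eta)$. Hence, given the history, the fitness at $x$ is stochastically smaller than a uniform variable on $(f(Y_x),1)$, and larger than $\nu_1$ conditioned to exceed $f(Y_x)$.

A \emph{$t$--avalanche} starts at a step $n$ with $M_n\ge t$ and stops just before the next step with $M>t$. Its \emph{range} $R(t)$ is the set of sites it updates. Statements about avalanches are conditional on the history at the starting step, hold uniformly in that history, and use coordinates with $X_n=0$. For fixed $N$ and $t$ the duration has a geometric tail, since $V$ consecutive steps with all draws above $f(t)$ end the avalanche.

Now let the level $s$ increase from $0$ to $t$. We have $R(0)=B$. Sites in $R(s)$ have $Y_x\le s$, and the others have $Y_x\ge t$. Each $x\in R(s)$ therefore \emph{fires} at rate $\lambda_{p_x}(s)$, meaning that it supplies the next minimum, at level $s$. A firing starts an $s$--avalanche at $x$, called a \emph{graft}, whose range is added to $R(s)$. For the BS model this is the hierarchy of \cite{Maslov,MZ}.

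We compare this process with simpler ones. Given a random \emph{seed} $\zeta_0\supset B$, the \emph{free system} $(\zeta_t)$ is the growing set in which every site $x$ fires at rate one, and a firing at level $s$ adds $x+\zeta_s'$, where $\zeta'_s$ is an independent copy of $\zeta_s$. Its laws solve finitely many polynomial differential equations, so they depend smoothly on the law of the seed. The unregulated range $\xi_t$ is the free system with seed $B$. We use two results of H\'enard, contained in his theorems on sharpness, subcritical locality and macroscopic amplification \cite{Henard}:
\begin{equation}\label{input}
\sup_N\E|\xi_t|<\infty\quad(t<t_c),\qquad
\liminf_N\Prob(\xi_t=\T)>0\quad(t>t_c).
\end{equation}
A branching bound gives $t_c\ge f_c\ge1/k$.

In a free system, a graft $x+\zeta_s'$ left to grow until level $t$ has the law of $x+\zeta_t$. Put $h_t(Z)=\Prob(\zeta_t\cap Z\ne\emptyset)$. Considering the first firing of a site $v\in B$ gives $h_t(Z)\ge f(t)h_t(Z-v)$, and by iteration
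\begin{equation}\label{harnack}
h_t(Z)\ge f(t)^{|z|}\,h_t(Z-z).
\end{equation}

Write $A\preceq A'$ if $\E\varphi(A)\le\E\varphi(A')$ for every increasing function $\varphi$ from subsets of $\T$ to $[0,1]$. Fix such a $\varphi$, a level $t$, and an increasing piecewise smooth function $\tau$ with $\tau(0)=0$. Let $u_s(A)$ be the mean of $\varphi$ after unregulated growth from the set $A$ at level $\tau(s)$ up to level $\tau(t)$. This is an increasing function of $A$. Put
\[
\Delta_s(A,x)=\E\,u_s\big(A\cup(x+\xi_{\tau(s)})\big)-u_s(A)\ge0,
\]
so that $\partial_su_s(A)=-\tau'(s)\sum_{x\in A}\Delta_s(A,x)$. Let $\Gamma_s(x)\ge0$ be the expected increase of $u_s(R(s))$ caused by a regulated graft at $x$. Dynkin's formula gives
\begin{equation}\label{dynkin}
\E\varphi(R(t))-\E\varphi(\xi_{\tau(t)})
=\E\int_0^t\sum_{x\in R(s)}\big[\lambda_{p_x}(s)\Gamma_s(x)-\tau'(s)\Delta_s(R(s),x)\big]\,ds .
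\end{equation}

The function $A\mapsto u_s(R(s)\cup(x+A))$ is again an admissible test function, so any comparison for the grafts can be inserted in \eqref{dynkin}. Suppose that certain inequalities for the grafts imply in this way the same inequalities for the whole avalanche. Let $\mathcal E(t)$ be their largest violation over all histories, test functions and levels up to $t$. The same calculation gives $\mathcal E(t)\le C_N\int_0^t\mathcal E(s)\,ds$, and hence $\mathcal E=0$. We call this argument \emph{induction on the level}.

As a first application take $\tau=\Lambda$, where $\Lambda(t)=\int_0^t\lambda_1$. Since $\lambda_{p_x}\le\Lambda'$, we obtain
\begin{equation}\label{upper}
R(t)\preceq\xi_{\Lambda(t)},\qquad
f(\Lambda(t))\le(2-\eta)f(t),\qquad \Lambda(t)\le t+\ell .
\end{equation}

A strict gain in the other direction is less obvious, because sites at the edge of the range may fire at rate exactly one. We obtain it from the center of each graft.

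\begin{lemma}\label{gain}
Let $a=\eta/(8k)$ and $\delta=(1-\eta)a^3/12$. Then $R(t)\succeq\xi_t$ for all $t$, and $R(t)\succeq\xi_{t+\delta}$ for $t\ge a$.
\end{lemma}

\begin{proof}
Put $\alpha(s)=\frac14(1-\eta)s^2\one\{s\le a\}$ and $\tau(t)=t+\int_0^t\alpha$. We prove $R(t)\succeq\xi_{\tau(t)}$ by induction on the level, together with a stronger bound for avalanches with $t\le a$ and $M_n<\ell$:
\begin{equation}\label{strong}
\E\varphi(R(t))\ge\E\varphi(\xi_{\tau(t)})
+\alpha(t)\sum_{x\in B}\big[\E\varphi\big(B\cup(x+\xi_{\tau(t)})\big)-\varphi(B)\big].
\end{equation}
Since $a<\ell$, this bound applies to every graft at a level $s\le a$. Write $R=R(s)$. For all $y\in R$ we have $\Gamma_s(y)\ge\Delta_s(R,y)$. If $B(y)\subset R$, then \eqref{strong} improves this to
\[
\Gamma_s(y)\ge\Delta_s(R,y)+\alpha(s)\sum_{x\in B(y)}\Delta_s(R,x).
\]
The range is a union of such sets $B(y)$. Hence
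$\sum_{x\in R}\Gamma_s(x)\ge\tau'(s)\sum_{x\in R}\Delta_s(R,x)$.
As all rates are at least one, \eqref{dynkin} gives $R(t)\succeq\xi_{\tau(t)}$.

It remains to recover \eqref{strong}. When $M_n<\ell$, the origin has rate at least $1+(1-\eta)$ until the first firing, and we have not used this excess. All densities are at most $2$, so the probability of no firing up to level $s\le a$ is at least $(1-2s)^k\ge3/4$. Therefore
\begin{equation}\label{excess}
\E\varphi(R(t))-\E\varphi(\xi_{\tau(t)})\ge\tfrac34(1-\eta)\int_0^t\Delta_s(B,0)\,ds .
\end{equation}

Put $T=\tau(t)$ and $\sigma=\tau(s)$. Let $J_x(r)$ be the mean of $\varphi(\xi_T)-\varphi(B)$ given that the first firing is at $x$ and at level $r$, and let $J=\sum_{x\in B}J_x$. A graft made at level $r$ grows into a copy of $x+\xi_{r'}$ by level $r'>r$, so $J_x$ is nonincreasing. Also, $J(T)$ is the sum in \eqref{strong}. Decomposing at the first firing, we find
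\begin{align}
\Delta_s(B,0)&=\E\varphi(\xi_T)-u_s(B)
=\int_0^Te^{-kr}J(r)\,dr-\int_\sigma^Te^{-k(r-\sigma)}J(r)\,dr\nonumber\\
&\ge\frac{J(\sigma)}k\Big[1-e^{-k\sigma}-(e^{k\sigma}-1)(e^{-k\sigma}-e^{-kT})\Big]
\ge\sigma e^{-kT}J(\sigma).\label{key}
\end{align}
Here $T\le2a\le1/(4k)$, so $\Delta_s(B,0)\ge\frac34sJ(T)$. The right side of \eqref{excess} is thus at least $\frac9{32}(1-\eta)t^2J(T)\ge\alpha(t)J(T)$. This proves \eqref{strong}.
\end{proof}

The cubic gain has the right order. To show this we compare two derivatives of a connection probability, in the spirit of Aizenman and Grimmett \cite{AG}.

\begin{lemma}\label{cubic}
Let $t_0=1/(12k)$. There are $\eta_0,C>0$, depending only on $d$, such that $\E|R(t)|\le\E|\xi_{t+C\eta^3}|$ whenever $\eta\le\eta_0$ and $t\ge\ell+t_0$.
\end{lemma}

\begin{proof}
At levels above $\ell$ all rates equal one, and every avalanche starts with all companies above $\eta$. So $R(\ell+t)$ is a free system, with a seed $R(\ell)$ whose law does not depend on the history. Likewise $\xi_{\ell+t}$ is free with seed $\xi_\ell$.

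We first compare these seeds. Couple the two $\ell$--avalanches by using the same draws in step 2, and call a new fitness \emph{small} if it is below $\eta$. The avalanches agree until a redraw is small, and this is at least the second small value of the regulated one. If it is the second and last, the redrawn site is the current center. The only effect is then one more update at that center, and the ranges coincide.

Different ranges thus require three small values. An avalanche needs $j$ small values to continue past step $j$, so three must already occur in its first three steps. This has probability $O(\eta^3)$. A branching bound also gives $\Prob(z\in R(\ell))\le(2k\eta)^{|z|-1}$. Put $\rho=f(t_0)/2$ and $w(z)=\rho^{|z|}$. For $2k\eta\le\rho$, the first estimate for $|z|\le3$ and the second for $|z|\ge4$ yield
\begin{equation}\label{seed}
\Prob(z\in R(\ell)\setminus\xi_\ell)\le C_0\eta^3w(z).
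\end{equation}

Consider the free system $\zeta^\beta$ whose seed is $\xi_\ell$ together with each site $z$, independently, with probability $1-e^{-\beta w(z)}$. Write $h^\beta_t$ for its hitting function and $w(Z)=\sum_{z\in Z}w(z)\le3^d$. Then
\[
h_0^\beta(Z)=h_0^0(Z)+(1-h^0_0(Z))(1-e^{-\beta w(Z)}).
\]
Take $\beta_*=4C_0\eta^3$, and $\eta_0$ so small that $3^d\beta_*\le1$ and $k\eta\le1/2$. If $Z$ misses $B$, then $1-h_0^0(Z)\ge(1-\eta)^k\ge1/2$. So \eqref{seed} gives
\begin{equation}\label{seed2}
\Prob(R(\ell)\cap Z\ne\emptyset)\le h_0^{\beta_*}(Z),
\end{equation}
which is trivially true also when $Z$ meets $B$.

Next we use the duality for additive processes \cite{Harris}. Realize a free system $\zeta$ by a Poisson process of possible grafts at all sites. Given $t$ and $Z$, let $Z_s$ be the set of sites from which growth during $(s,t]$ reaches $Z$. Growth from a set $A$ at level $s$ hits $Z$ exactly when $A$ meets $Z_s$. The set $Z_s$ increases with the Poisson process, and $\E h_s(Z_s-y)=h_t(Z-y)$. For an independent free system $\tilde\zeta$ with hitting function $\tilde h$, Dynkin's formula reads
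\begin{multline}\label{dual}
(\tilde h_t-h_t)(Z)=\E(\tilde h_0-h_0)(Z_0)\\
+\int_0^t\E\Big[\one\{\tilde\zeta_s\cap Z_s=\emptyset\}\sum_{x\in\tilde\zeta_s}(\tilde h_s-h_s)(Z_s-x)\Big]ds .
\end{multline}
By induction on the level, an inequality between the hitting functions of two seeds persists at all levels.

Now take $\zeta=\zeta^\beta$ with $\beta\le\beta_*$, and put
\[
\chi_s=\E|\zeta_s|,\qquad L_t=\exp\int_0^t\chi_s\,ds,\qquad
G_t(Z)=\sum_zw(z)h_t(Z-z).
\]
For fixed $t$ and $Z$, let $Q_s(y)=\Prob(y\in\zeta_s,\ \zeta_t\cap Z=\emptyset)$. We have
\begin{equation}\label{dt}
\partial_th_t(Z)=\sum_yQ_t(y)\,h_t(Z-y),
\end{equation}
and we claim that
\begin{equation}\label{dbeta}
\partial_\beta h_t(Z)\le L_t\sum_yQ_t(y)\,G_t(Z-y).
\end{equation}
To see this, apply \eqref{dual} to $\zeta^{\beta'}$ and $\zeta^\beta$, divide by $\beta'-\beta$, and let $\beta'\to\beta$. The seed term becomes $\E[\one\{\zeta_0\cap Z_0=\emptyset\}w(Z_0)]$. The indicator is decreasing in the Poisson process and $w(Z_0)$ is increasing. By the Harris inequality \cite{LP}, and since $\Prob(z\in Z_0)\le h_t(Z-z)$, this term is at most $Q_0(0)G_t(Z)$.

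In the integral term, insert \eqref{dbeta} at level $s$, by induction on the level. With $A_x=x+\zeta_s'$, the integrand is at most
\[
L_s\sum_y\E\sum_{x\in\zeta_s}\one\{y\in A_x,\ (\zeta_s\cup A_x)\cap Z_s=\emptyset\}\,G_s(Z_s-y).
\]
Given $\zeta_s$ and $\zeta_s'$, the Harris inequality lets us replace $G_s(Z_s-y)$ by its mean $G_t(Z-y)$. In the remaining expectation, the part with $y\notin\zeta_s$ equals $\partial_sQ_s(y)$. The part with $y\in\zeta_s$ is at most $\chi_sQ_s(y)$, because $\sum_x\Prob(y\in A_x)=\chi_s$. Since $L_s(\partial_sQ_s+\chi_sQ_s)=\partial_s(L_sQ_s)$, integration proves \eqref{dbeta}.

Finally, $\chi_0\le k/(1-k\eta)+1\le3k$ and $\chi'\le\chi^2$. So $\chi_t\le6k$ and $L_t\le e$ for $t\le2t_0$. For $t\ge t_0$, \eqref{harnack} gives $G_t\le3^dh_t$. Hence \eqref{dt} and \eqref{dbeta} yield $\partial_\beta h\le C_1\partial_th$ on $[t_0,2t_0]$, with $C_1=3^de$. Decrease $\eta_0$ so that $C_1\beta_*\le t_0$. Then $h^\beta_{t_0+C_1(\beta_*-\beta)}$ is nonincreasing in $\beta$, and therefore
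\[
h^{\beta_*}_{t_0}\le h^0_{t_0+C_1\beta_*}.
\]
This inequality and \eqref{seed2} both persist at later levels. Summing over singletons $Z$ proves the lemma.
\end{proof}

We now pass from avalanches to the stationary market. For an event depending on the step number, let $\fr(\cdot)$ be the upper limit of the time average of its probability.

\begin{lemma}\label{low}
If the mean ranges of all $s$--avalanches with $s\le t$ are bounded uniformly in $N$, then $\fr(Y_0\le t)=O(1/V)$.
\end{lemma}

\begin{proof}
Let $\bar\chi(s)$, $D_1(s)$ and $D_2(s)$ be the suprema of the mean range and of the first two moments of the duration, over all avalanches of level at most $s$. A graft adds its duration to that of the avalanche, and the range is at most $k$ times the duration. Therefore
\begin{equation}\label{duration}
D_1(s)\le1+K\int_0^s\bar\chi D_1,\qquad
D_2(s)\le1+K\int_0^s(2kD_1+\bar\chi)D_2 .
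\end{equation}
By Gronwall's lemma $D_2(t)$ is bounded in $N$. After an initial stretch, the steps with $M>t$ divide time into $t$--avalanches. During each of them, only sites in its range have $Y_x\le t$. The time average of the expected number of such sites is thus at most $kD_2(t)$. Translation invariance finishes the proof.
\end{proof}

The lower bounds in Theorem~\ref{main} follow. By \eqref{input} and \eqref{upper}, Lemma~\ref{low} applies when $f(t)<f_c/(2-\eta)$, so
\begin{equation}\label{fminus}
f_-\ge f_c/(2-\eta)\ge f_c-(1-\eta).
\end{equation}
The mean of $\nu_1$ conditioned to exceed $b$ is at least $(b+\eta)/2$, so $\liminf m_N\ge m_c-(1-\eta)$. This suffices for $\eta\ge\eta_0$.

For $\eta\le\eta_0$, with $\eta_0$ decreased if necessary, use \eqref{upper} below level $\ell+t_0$ and Lemma~\ref{cubic} above it. Then Lemma~\ref{low} applies for all $t<t_c-C\eta^3$. Conditioned to exceed $b\ge\eta$, every $\nu_p$ is uniform on $(b,1)$. Both $f_-$ and $\liminf m_N$ are therefore at most $C'\eta^3$ below their unregulated values.

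For the upper bounds we show that high minima are rare, and that the activity moves on before they can recur.

\begin{lemma}\label{rare}
Let $t'<t$, and suppose that every $t'$--avalanche covers $\T$ with probability at least $\theta>0$. Then the expected number of steps $j\le n$ with $M_j>t$ is at most $(n+1)\theta^{-1}e^{-\theta(t-t')V}$.
\end{lemma}

\begin{proof}
Divide time into \emph{rounds}, starting a new round whenever a covering $t'$--avalanche ends. At the beginning of a round all $Y_x\le t'$. As the running maximum of the subsequent minima rises through $(t',t]$, firings therefore occur at total rate at least $V$. Each firing starts a $t'$--avalanche, which covers $\T$ with probability at least $\theta$. So a round contains a step with $M>t$ with probability at most $e^{-\theta(t-t')V}$.

Each such step also starts a $t'$--avalanche, which ends the round with probability at least $\theta$. Given that one such step occurs, their expected number in the round is thus at most $1/\theta$. At most $n+1$ rounds begin by time $n$.
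\end{proof}

\begin{lemma}\label{travel}
Suppose $f(t)>1/(4k)$ and $\fr(M>t)=O(e^{-\gamma V})$ for some $\gamma>0$. If $d\ge2$, then $\fr(Y_0>t)\to0$. If $d=1$, then $\limsup_N\fr(Y_0>t)\le1-\kappa$ for some $\kappa=\kappa(\gamma)>0$. In both cases $f_+\le f(t)$.
\end{lemma}

\begin{proof}
Let $f(t_1)=1/(4k)$. A step creates on average at most $1/2$ fitnesses below $f(t_1)$, so a $t_1$--avalanche has mean duration at most $2$. By Lemma~\ref{gain} and \eqref{harnack}, it reaches any given site at distance $r$ from its start with probability at least $(4k)^{-r}$.

After a step with $M>t$, the expected wait until site $0$ is updated is thus at most $2(4k)^{dN}$. The event $Y_0>t$ can hold only during such waits. Hence $\fr(Y_0>t)=O(e^{-\gamma V}(4k)^{dN})$, which tends to zero for $d\ge2$.

For $d=1$ take $\kappa=\min\{1/4,\gamma/(2\log 4k)\}$. The expected wait until $\kappa N$ distinct sites have been updated is at most $2(4k)^{\kappa N+1}=O(e^{\gamma N/2})$. So, except at a vanishing fraction of times, at least $\kappa N$ sites have $Y_x\le t$.

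Finally, a site with $Y_x\le t$ lies below $b>f(t)$ with conditional probability at least $b-f(t)$. Thus $\liminf F_N(b)>0$.
\end{proof}

Take $t'=t_c-3\delta/4$ and $t_*=t_c-\delta/2$. Both exceed $a$, and $f_c/2<f(t_*)\le f_c-cg$. By Lemma~\ref{gain} and \eqref{input}, Lemma~\ref{rare} applies to $t'<t_*$ for all large $N$, with $\theta$ independent of $N$. Put $\gamma=\theta\delta/8$. With probability tending to one, no minimum exceeds level $t_*$ before time $e^{\gamma V}$. On that event all $Y_x\le t_*$, and the conditional mean of each fitness is at most $(1+f(t_*))/2$. This proves (c). Lemma~\ref{travel} completes the proof of (a), and of (b) for $d\ge2$.

For $d=1$ and $\eta\le f_c$ we use regeneration, as in \cite{MZ}. Avalanches of level $s\ge\ell$ are independent and identically distributed, up to translation. Let $D(s)$ be their mean duration, and $W(s)$ the mean number of their steps after which some site has not yet been updated. A graft contributes to $W$ only if the current range is not $\T$, and then contributes at most $W(s)$ on average. So
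\[
D'=\E|R|\;D,\qquad W'\le\big(\E|R|-V\,\Prob(R=\T)\big)W .
\]
For $t>\max(\ell,t_*)$, the renewal--reward theorem, Lemma~\ref{gain} and \eqref{input} give
\[
\fr\big(\max_xY_x>t\big)=\frac{W(t)}{D(t)}
\le\exp\Big(-V\int_\ell^t\Prob(R(s)=\T)\,ds\Big)\longrightarrow0 .
\]
If $\eta\le f_c/2$, then $\ell<t_*$, and $\limsup m_N\le(1+f(t_*))/2$.

For $f_c/2\le\eta\le f_c$, replace $\delta$ by its minimum over this interval, so that $t_*$ and $\kappa$ do not depend on $\eta$. Asymptotically all locking levels are at most $t_c$, and a fraction at least $\kappa$ of them are at most $t_*$. Thus $\limsup m_N\le m_c-\kappa(f_c-f(t_*))/2$, which completes (b).

To prove (d), put $t_2=t_c+1$ and let $\eta$ be so close to $1$ that $t_2<\ell$ and all rates below $t_2$ are at most $2$. Call a state \emph{good} if all $Y_x\le t_2$. Lemma~\ref{rare} with $t'=t_c+1/2$ gives $\fr(M>t_2)=O(e^{-c_0V})$, with $c_0>0$ independent of $\eta$.

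By \eqref{upper}, mean ranges are bounded in $N$ up to level $t_c-C(1-\eta)$, and beyond it they are at most $V$. So \eqref{duration}, with $2$ in place of $K$, bounds the mean duration of a $t_c$--avalanche by $O(e^{2C(1-\eta)V})$. By Lemma~\ref{gain}, each such avalanche covers $\T$ with probability bounded below in $N$, and it then leaves a good state. Bad states therefore have frequency $O(e^{(2C(1-\eta)-c_0)V})$, which is exponentially small for $\eta$ near $1$.

A step with $M\le t_2$ taken from a good state leaves it good. Every site it updates was below $\eta$ with probability at least $p_0=1-e^{t_2}(1-\eta)$. Apply \eqref{dynkin} to the avalanches started by such steps, with $\tau'=\lambda_{p_0}$. By induction on the level and \eqref{input}, they cover $\T$ with probability bounded below as soon as their level $t'$ satisfies
\[
[1+p_0(1-\eta)]\,f(t')>f_c .
\]
For $t'<t<t_2$, the proof of Lemma~\ref{rare} now bounds the number of steps with $t<M\le t_2$ taken from good states. Indeed, the state is good in each round until $M$ first exceeds $t$, and each counted step ends the round with probability bounded below. All other steps with $M>t$ are exponentially rare by the preceding paragraphs. Lemma~\ref{travel} gives
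\[
f_+\le\frac{f_c}{1+p_0(1-\eta)}=\frac{f_c}{2-\eta}+O((1-\eta)^2).
\]
With \eqref{fminus}, this finishes the proof of Theorem~\ref{main}.

We turn to Theorem~\ref{paradox}. A company whose fitness is set to $0$ is selected again at once, and this repeats until its draw exceeds $b_0$. The number of repetitions is geometric and independent of the resulting state, and only $B(X_n)$ changes meanwhile. Up to an error $O(1/V)$ in $m_N$ and $F_N$, we may therefore study the chain in which the center draws uniformly from $(b_0,1)$ and its neighbors from $(0,1)$. The description by locking levels remains valid, and all rates are now at most one. Put $a=\min\{-\log(1-b_0),1/(8k)\}$. Below level $a$, the origin has rate zero until the first firing.

We run the proof of Lemma~\ref{gain} in reverse, with $\alpha(s)=\frac1{16}s^2\one\{s\le a\}$ and $\tau(t)=t-\int_0^t\alpha$. The assertions are $R(t)\preceq\xi_{\tau(t)}$ for all $t$, and
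\begin{equation}\label{reverse}
\E\varphi(R(t))\le\E\varphi(\xi_{\tau(t)})-\alpha(t)J(T)\qquad(t\le a).
\end{equation}
For the grafts they give $\sum_{x\in R}\Gamma_s(x)\le\tau'(s)\sum_{x\in R}\Delta_s(R,x)$, exactly as before. So the integrand in \eqref{dynkin} is nonpositive, which recovers the first assertion.

For $t\le a$, before the first firing, the integrand is at most
\[
-\Delta_s(B,0)+\alpha(s)\sum_{x\in B}\Delta_s(B,x)
\le-\big(\sigma e^{-kT}-\alpha(s)\big)J(\sigma)\le-\tfrac14sJ(T).
\]
Here we used \eqref{key}, together with $\Delta_s(B,x)\le J_x(\sigma)$, $\sigma\ge s/2$ and $e^{-kT}\ge3/4$. No firing occurs up to level $a$ with probability at least $3/4$. Integration gives a loss of at least $\frac3{32}t^2J(T)$, which recovers \eqref{reverse}.

By \eqref{input}, Lemma~\ref{low} now applies to every $t<t_c+a^3/48$. Since the hazard rates are at most one, a site with $Y_x>t$ has conditional mean at least $(1+f(t))/2$. This proves Theorem~\ref{paradox}.

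In summary, the rule of \cite{CVV} lowers the critical fitness for every boundary and in every dimension, by an amount of order $\eta^3(1-\eta)$. It does so by raising the rate at which companies fire. A penalty that merely changes the order in which companies are replaced can have the opposite effect.

Some limits of these results should be kept in mind. We treat uniform random updating, whereas the simulations of \cite{CVV} used a chaotic map. We have not shown that $f_-=f_+$, or that the regulated stationary law converges. Finally, for $d=1$ and $\eta>f_c$, the drop of the threshold is proved in the stationary state, but the drop of the average fitness is proved only up to times $e^{\gamma N}$. To extend it, one would need to rule out that the activity stays confined to part of the ring for exponentially long periods.

\end{document}
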